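\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,csquotes}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\kind}[2]{\smallskip\noindent\textbf{#1\quad\textit{#2}}\\}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Darboux transformations with matrix coefficients]{Factorization of Darboux transformations for operators $\dx\dy+a\dx+b\dy+c$ with scalar and matrix coefficients}
\author{Claude}
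\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Darboux transformations $NL=L_1M$ of operators $L=\dx\dy+a\dx+b\dy+c$ whose coefficients are $n\times n$ matrices. For $n=1$, Shemyakova factored them into first-order transformations under an assumption on the length of the Laplace chain.

We prove that for every $n\ne2$, with no assumption on $L$ or $M$, each Darboux transformation is a composition of transformations of order at most one. For $n=1$ we find the least number of factors. For $n=2$ the statement is false, and no bound on the order of the factors suffices. We determine the operators for which it fails and give generators in that case too.
\end{abstract}
\maketitle

\section{Introduction}

A Darboux transformation is a differential substitution $v=Mu$ that carries solutions of a linear equation $Lu=0$ to solutions of an equation $L_1v=0$ of the same shape. In operator form this is the intertwining relation
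\begin{equation}\label{eq:int}
NL=L_1M .
\end{equation}
Such substitutions go back to Laplace and Darboux~\cite{Darboux}, and they are a standard source of exact solutions of integrable systems~\cite{MS}. Since they can be composed, the basic structural question is to find generators.

The classical example in the plane is the operator
\begin{equation}\label{eq:L}
L=\dx\dy+a\dx+b\dy+c .
\end{equation}
With scalar coefficients it has two kinds of elementary transformations in the direction $x$, and likewise in the direction $y$. Those of Wronskian type have $M=\dx-\psi_x/\psi$, where $L\psi=0$. The Laplace transformation has $M=\dx+b$.

\begin{displayquote}
\textit{Problem 1: is every Darboux transformation of a scalar operator~\eqref{eq:L} a composition of these, and how many factors are needed?}
\end{displayquote}

Shemyakova treated total orders one and two~\cite{Sh12,Sh13} and factorizable operators~\cite{Sh14}. The main theorem of her paper~\cite{Sh20} gives a factorization for $M$ of bi-degree $(d_1,d_2)$ if the Laplace chain of $L$ extends $d_2$ steps to the right or $d_1$ steps to the left. Smirnov~\cite{Smirnov} proved discrete and semi-discrete versions for infinite chains. The assumption serves to turn $M$ into an ordinary differential operator. It already excludes $M=\dx+\dy$ for $L=\dx\dy$, although modulo $L$
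\[
\dx+\dy\equiv(y-x)\Bigl(\dy-\frac1{x-y}\Bigr)\Bigl(\dx-\frac1{x-y}\Bigr).
\]

Operators~\eqref{eq:L} with $n\times n$ matrix coefficients arise for the non-abelian Toda lattice and for linearized hyperbolic systems. Both characteristics then have multiplicity $n$. Wronskian constructions have noncommutative versions~\cite{EGR}. On the other hand, a Laplace invariant may be singular without being zero, and then the classical Laplace transformation need not exist~\cite{ZS}. We know of no factorization theorem for $n>1$.

\begin{displayquote}
\textit{Problem 2: find generators for the Darboux transformations of operators~\eqref{eq:L} with $n\times n$ coefficients.}
\end{displayquote}

Theorem~\ref{thm:main} solves both problems. For every $n\ne2$, all Darboux transformations are compositions of transformations of order at most one between operators~\eqref{eq:L} of the same size. Nothing is assumed about Laplace invariants or about the leading coefficients of $M$. For $n=1$ the least number of elementary factors is $d_1+d_2$. For $n\ge3$ and a finite-dimensional kernel, the number of factors is at most linear in the order, which is the best possible growth.

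The size $n=2$ is a true exception. For instance, the transformation
\begin{equation}\label{eq:nagao}
M=N=\begin{pmatrix}1&\dx^d\\0&1\end{pmatrix},\qquad L=L_1=\dx\dy ,
\end{equation}
is not a composition of transformations of order less than $d$. We characterize the $2\times2$ operators for which first-order factorization fails. We also show that transformations of order at most two, together with those modelled on~\eqref{eq:nagao}, always suffice.

The proof separates an equation from the choice of its unknowns. The equation is a module over the ring of differential operators, and a choice of unknowns is a pair of lattices, one for each characteristic. A transformation factors at once if its lattices are nested. In general we have to move the lattices into such a position by small steps, avoiding all pairs that do not come from an operator~\eqref{eq:L}. For $n\ge3$ commutators give enough room to do so. For $n=2$ the lattices form a tree, and an obstacle cannot always be bypassed.

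Several ideas are borrowed. For the categorical view of differential substitutions see Tsarev~\cite{Tsarev}. Lattices over pseudodifferential operators belong to Sato's theory, see~\cite{BZN}, and Laplace transformations appear as Schlesinger shifts~\cite{JM} in~\cite{DMMMS}. The obstruction for $n=2$ is a relative of Nagao's theorem on $GL_2$ of a polynomial ring~\cite{Nagao,Serre}. The short words used for $n\ge3$ adapt a device of Lubotzky, Mozes and Raghunathan~\cite{LMR}.

Sec.~\ref{sec:types} gives the definitions and lists the generators. Sec.~\ref{sec:fac} contains the proof and ends with the general statement. Three technical arguments are placed in the Appendix.

\section{Darboux transformations and their elementary types}\label{sec:types}

As in~\cite{Sh20}, let $K$ be a differentially closed field of characteristic zero with commuting derivations $\dx,\dy$. Thus a finite system of differential equations and inequations that is solvable in an extension of $K$ is solvable in $K$. In particular, linear systems in $\dx$ alone or in $\dy$ alone have fundamental matrices. Put $D=K[\dx,\dy]$. Let $F=\ker\dy$ be the field of functions of $x$, and let $C$ be the field of constants, which is algebraically closed. Every definition and statement below has a mirror form, with $x$ and $y$ exchanged, and we use both.

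Let $L$ be an operator~\eqref{eq:L} with $a,b,c\in\mathrm{Mat}_n(K)$. Its \emph{Laplace invariants} are the matrices $h,k$ defined by
\begin{equation}\label{eq:hk}
L=(\dy+a)(\dx+b)-k=(\dx+b)(\dy+a)-h .
\end{equation}
We have $h=k=0$ exactly when $L$ is conjugate to $\dx\dy$ by an element of $GL_n(K)$, since $h-k=[\dx+b,\dy+a]$.

\begin{definition}[cf.~\cite{Sh20}]
A \emph{Darboux transformation} $L\to L_1$ between two such operators is a pair $M,N\in\mathrm{Mat}_n(D)$ satisfying~\eqref{eq:int}, taken up to $(M,N)\sim(M+AL,N+L_1A)$. Transformations are composed by multiplying the operators. Each class has a unique $M$ without mixed derivatives. Its degrees $(d_1,d_2)$ in $\dx,\dy$ form the \emph{bi-degree}, and $\max(d_1,d_2)$ is the \emph{order}. The \emph{kernel} of the transformation is $\ker L\cap\ker M\subset K^n$.
\end{definition}

Let $\cM_L$ be the left $D$-module with generators $u=(u_1,\dots,u_n)^t$ and relations $Lu=0$. Since $M$ determines $N$, a Darboux transformation is the same as a homomorphism
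\[
\phi\colon\cM_{L_1}\to\cM_L ,
\]
which sends the generators to $Mu$. We identify $\ker L$ with $\Hom_D(\cM_L,K)$. The kernel of the transformation is then $\Hom_D(\operatorname{coker}\phi,K)$. The following standard fact is proved in the Appendix.

\begin{lemma}\label{lem:closed}
The $D$-module $K$ is injective. If $\cI\subset\cN$ are $D$-modules and $z,z'\in\cN\setminus\cI$, some homomorphism $\cN\to K$ vanishes on $\cI$ and is nonzero at both $z$ and $z'$.
\end{lemma}

We now list the generators in the direction $x$. They are understood up to gauge transformations, $M\in GL_n(K)$, on either side. Lemma~\ref{lem:moves} will show that the first two constructions do give Darboux transformations.

\kind{1}{Transformations of Wronskian type}
Take $\psi\in\ker L$ and a row $\ell$ with $\ell_y=\ell a$, $\ell\psi\ne0$ and $\ell(\psi_x+b\psi)\ne0$. The new unknowns are a basis of the $K$-linear combinations of $u_1,\dots,u_n,\ell u_x$ that vanish at $u=\psi$. For $n=1$ this is $M=\dx-\psi_x/\psi$, and in that case we follow~\cite{Sh20} in allowing $\psi_x+b\psi=0$ as well.

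\kind{2}{Laplace transformations}
Take a row $\ell$ and a column $\eta$ with $\ell_y=\ell a$, $\eta_x=-b\eta$, $\ell\eta\ne0$ and $\ell k\eta\ne0$. The new unknowns are $\ell(u_x+bu)$ and $n-1$ independent combinations $wu$ with $w\eta=0$. Such data exist whenever $k\ne0$, even if $k$ is singular. For $n=1$ this is $M=\dx+b$.

\kind{3}{Schlesinger transformations}
We use this name for the Darboux transformations that replace $u_1$ by $u_1+\dx u_2$ and keep the other unknowns.

\kind{4}{Shears}
An \emph{integral} is a nonzero $J\in\cM_L$ with $\dy J=0$. A \emph{family} is a nonzero homomorphism $\rho\colon\cM_L\to D/D\dy=K[\dx]$. Equivalently, it is a nonzero column $R=\rho(u)$ of operators in $\dx$ such that $Rf\in\ker L$ for all $f\in F$. The operator $\rho(J)\in F[\dx]$ sends $f$ to the value of $J$ on the solution $Rf$. If $\rho(J)=0$, then $u\mapsto u+RJ$ is an invertible transformation $L\to L$, which we call a \emph{shear}.

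\begin{definition}
The operator $L$, and the module $\cM_L$, are \emph{exceptional} if $n=2$ and, in at least one of the two directions, there are an integral $J$ and a family $\rho$ with $\rho(J)=0$ or $\rho(J)=1$.
\end{definition}

\section{The factorization problem for $n\times n$ operators}\label{sec:fac}

\subsection{Reduction to pairs of lattices}

Let $\cE=K((\dx^{-1}))$ be the division ring of formal pseudodifferential operators, and let $\cO=K[[\dx^{-1}]]$. To a $D$-module $\cM$ we attach the left $\cE$-space $X=\cE\otimes_{K[\dx]}\cM$, on which $\dy$ acts by the Leibniz rule. Its mirror is denoted by $Y$, and the image of $z\in\cM$ in $X\oplus Y$ by $(z_X,z_Y)$. The functor $\cM\mapsto X$ is exact and kills precisely the $K[\dx]$-torsion modules. In particular, a submodule of finite codimension over $K$ has the same $X$ and $Y$.

A \emph{lattice} $\La\subset X$ is the $\cO$-span $\sn{e_1,\dots,e_n}$ of a basis, provided that this span is stable under $\dy$. Every lattice has a \emph{horizontal} basis, that is, one killed by $\dy$. Indeed, if $\dy e=Ue$, one solves $S_y+SU=0$ in $GL_n(\cO)$ order by order. Horizontal bases differ by matrices over $F((\dx^{-1}))$. Our lattices therefore correspond to the ordinary lattices, over the discrete valuation ring $F[[\dx^{-1}]]$, in the space of horizontal vectors. All bases denoted $(e_i)$ will be horizontal. Put
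\[
\La(j)=\dx^j\La,\qquad [\La':\La]=\dim_K\La'/(\La\cap\La')-\dim_K\La/(\La\cap\La').
\]

A \emph{pair} $p=(\La,\Ga)$ consists of lattices in $X$ and $Y$. We identify it with $\La\oplus\Ga$ and write $p(i,j)=(\La(i),\Ga(j))$.

\begin{definition}
A pair $q$ is \emph{acyclic} if $\cM\to(X\oplus Y)/q$ is bijective. A pair $p$ is a \emph{frame} if $p(-1,0)$ and $p(0,-1)$ are both acyclic.
\end{definition}

A module with a frame will be regarded as a submodule of $X\oplus Y$.

\begin{lemma}\label{lem:frame}
The generators $u$ of $\cM_L$ are a basis of $X$ and of $Y$, and they span a frame. Conversely, if $p$ is a frame of $\cM$, any $K$-basis $u$ of $\cM\cap p$ identifies $\cM$ with some $\cM_L$, and $p$ with this frame. A homomorphism $\phi\colon(\cM_1,p_1)\to(\cM,p)$ has bi-degree at most $(d_1,d_2)$ if and only if $\phi p_1\subset p(d_1,d_2)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:hk}, the relation $Lu=0$ becomes
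\begin{equation}\label{eq:micro}
(\dy+a)u=(\dx+b)^{-1}hu\ \text{ in }X,\qquad(\dx+b)u=(\dy+a)^{-1}ku\ \text{ in }Y .
\end{equation}
So $u$ is a basis of each space and spans lattices $\La,\Ga$. The entries of
\begin{equation}\label{eq:basis}
\dx^iu\quad(i\ge0),\qquad\dy^ju\quad(j\ge1)
\end{equation}
span $\cM_L$ and map to a basis of $X/\La(-1)\oplus Y/\Ga$. Hence $p(-1,0)$ is acyclic, and so is $p(0,-1)$ by symmetry.

Conversely, for a frame $p$ the space $\cM\cap p$ maps bijectively to $\La/\La(-1)$ and to $\Ga/\Ga(-1)$. Its basis $u$ therefore generates both lattices. By acyclicity, \eqref{eq:basis} is a basis of $\cM$, and its elements with $i\le d_1$, $j\le d_2$ span $\cM\cap p(d_1,d_2)$. This gives the last assertion. Applied to $\dx\dy u\in p(1,1)$, it gives a relation $Lu=0$, and $\cM_L\to\cM$ takes a basis to a basis.
\end{proof}

Thus we have to factor a homomorphism $\phi\colon(\cM_1,p_1)\to(\cM,p)$ through modules with frames. Objects attached to $\cM_1$ carry the subscript $1$. Gaussian elimination over $F[[\dx^{-1}]]$ gives bases $(e_i')$ of $\La_1$ and $(e_i)$ of $\La$ with
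\begin{equation}\label{eq:smith}
\phi e_i'=\dx^{\lambda_i}e_i\quad(i\le r),\qquad\phi e_i'=0\quad(i>r),\qquad\lambda_1\ge\dots\ge\lambda_r .
\end{equation}
In $Y$ we get $\mu_1\ge\dots\ge\mu_s$ in the same way. We call $(r,s)$ the \emph{ranks} and $\lambda_i,\mu_j$ the \emph{exponents} of $\phi$. Put
\[
\nu_x=\sum\lambda_i=[\phi\La_1:\La\cap\phi X_1],\qquad\nu_y=\sum\mu_j .
\]
The order of $\phi$ is at most $d\ge0$ exactly when all exponents are at most $d$.

\subsection{Elementary transformations as changes of lattices}

Fix a frame $p=(\La,\Ga)$ with generators $u$. By~\eqref{eq:micro}, the lattices containing $\La$ with index one, and those contained in it with index one, are
\[
\La^+_\ell=\La+\cO\,\ell u_x,\qquad\La^-_\theta=\La(-1)+\{wu:w\in K^n,\ w\theta=0\}.
\]
Here $\ell$ is a nonzero row with $\ell_y=\ell a$, and $\theta$ is a nonzero column with $\theta_y=-a\theta$. The letters $\ell,\theta$ will always have this meaning, and $\theta$ is also viewed as a functional on $\La/\La(-1)$. Similarly, $\Ga^-_\eta$ is defined by a column with $\eta_x=-b\eta$. The solutions of each of these linear systems are not contained in any finite union of proper subspaces of $K^n$.

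For $\alpha=0,1$ we have $X\oplus Y=\cM\oplus p(\alpha-1,-\alpha)$. Put
\[
\sigma_0(\ell)=\ell u,\qquad\sigma_1(\ell)=\ell(\dx+b)u .
\]
Let $\tau_\alpha(\theta)$ be the $K$-linear functional on $X\oplus Y$ that vanishes on $\cM$ and on $\Ga(-\alpha)$, and sends $\dx^{\alpha-1}z$ to $\theta(z)$ for $z\in\La$. Then
\begin{equation}\label{eq:st}
\begin{aligned}
\cM\cap\bigl(\La_\ell^+(\alpha-1)\oplus\Ga(-\alpha)\bigr)&=K\sigma_\alpha(\ell),\\
\cM\oplus\bigl(\La_\theta^-(\alpha-1)\oplus\Ga(-\alpha)\bigr)&=\ker\tau_\alpha(\theta).
\end{aligned}
\end{equation}

A \emph{transvection} is an $\cE$-linear map $T\colon X\to X$ of rank one that commutes with $\dy$ and has $T^2=0$. We extend it by zero on $Y$. Its \emph{depth} at $\La$ is the least $\delta$ with $T\La\subset\La(\delta)$. In a suitable basis of $\La$, adapted to $\operatorname{im}T\subset\ker T$,
\begin{equation}\label{eq:T}
Te_1=\dx^\delta e_2,\qquad Te_i=0\quad(i>1).
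\end{equation}
Hence $[(1+T)\La:\La]=0$, and $(1+T)\La=\La$ if $\delta\le0$.

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item Let $0\ne\psi\in\Hom_D(\cM,K)$. The pair $(\La_\ell^+,\Ga)$ is a frame of $\ker\psi$ if and only if $\psi$ is nonzero at $\sigma_0(\ell)$ and $\sigma_1(\ell)$. The inclusion $\ker\psi\subset\cM$ is then of Wronskian type.
\item The pair $(\La_\ell^+(-1),\Ga_\eta^-)$ is acyclic if and only if $\ell\eta\ne0$, and $(\La_\ell^+,\Ga_\eta^-(-1))$ is acyclic if and only if $\ell k\eta\ne0$. If both hold, the passage from $p$ to the frame $(\La_\ell^+,\Ga_\eta^-)$ is a Laplace transformation.
\item If $T$ has depth one and $p'=(1+T)p$ is a frame, the passage from $p$ to $p'$ is a Schlesinger transformation.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:st}, the map from $\cM$ to $(X\oplus Y)/(\La_\ell^+(\alpha-1)\oplus\Ga(-\alpha))$ is onto with kernel $K\sigma_\alpha$. It becomes bijective on a hyperplane of $\cM$ exactly when the hyperplane misses $\sigma_\alpha$. It becomes bijective on replacing $\Ga$ by $\Ga^-_\eta$ exactly when $(\sigma_\alpha)_Y\notin\Ga_\eta^-(-\alpha)$. By~\eqref{eq:micro}, $(\sigma_1)_Y\equiv\dy^{-1}\ell ku$ modulo $\Ga(-2)$. This gives the criteria in (1) and (2). The new unknowns lie in the span of $u$ and $\ell u_x$, and they are those described in Sec.~\ref{sec:types}.

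In (3), choose $u_i\equiv e_i$ modulo $\La(-1)$, with $e_i$ as in~\eqref{eq:T}. Then $\cM\cap p'$ contains $u_2,\dots,u_n$ and lies in the span of $u$ and $\dx u_2$. It does not contain $u_1$. It does not contain $\dx u_2$ either, for otherwise $u_2\in p'(-1,0)$. So the remaining unknown is $fu_1+\dx u_2$ with $f\ne0$.
\end{proof}

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item If $r=s=n$, then $\phi$ is injective and $\dim_K\operatorname{coker}\phi=\nu_x+\nu_y$.
\item If $s=n$ and $k=0$, then $\nu_y\ge0$.
\item If $h=k=0$ for the frame $p$, then every frame $(\La',\Ga')$ of $\cM$ has $[\La':\La]=[\Ga':\Ga]=0$ and zero Laplace invariants.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\phi$ identifies $X_1\oplus Y_1$ with $X\oplus Y$. For a small pair $q$, compare the decompositions $\cM\oplus p(-1,0)/q=\cM_1\oplus p_1(-1,0)/q$.

(2) By~\eqref{eq:micro}, the image $Z$ of $\cM$ in $Y$ is the $K[\dy]$-span of $u$, so $Y=Z\oplus\Ga(-1)$. Since $p_1(0,-1)$ is acyclic and $s=n$, also $Y=Z+\phi\Ga_1(-1)$. For a small lattice $\Ga'$, the space $\Ga(-1)/\Ga'$ is thus a quotient of $\phi\Ga_1(-1)/\Ga'$.

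(3) By (1), (2) and its mirror, the two indices are non-negative with sum zero. A nonzero Laplace invariant at any frame would allow us to change them.
\end{proof}

\subsection{Reduction to the case of balanced exponents}

Call two frames of $\cM$ \emph{linked} if they are joined by a chain of Laplace and Schlesinger transformations as in Lemma~\ref{lem:moves}. If $\cM$ is exceptional, we also allow steps from $p$ to its image under a shear, and to any frame $p'$ with $p(-2,-2)\subset p'\subset p(2,2)$. Steps of the last kind have order at most two. Being linked is an equivalence relation. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:open}
Let $g(t)$ be a product of maps $1+c_i(t)T_i$, where the $T_i$ are transvections and the $c_i$ are polynomials over $C$ in $t\in C^j$. For any pair $q$ in $X\oplus Y$, the set of $t$ for which $g(t)q$ is a frame is Zariski open.
\end{lemma}

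Below, ``almost all'' means all in a nonempty Zariski open set, and the constants in $O(\cdot)$ depend only on $n$. Given a basis $(e_i)$ and $f\in C[\dx^{\pm1}]$, let $E_{ij}(f)$ be the $\cE$-linear map that adds $fe_j$ to $e_i$ and fixes the other basis vectors. These maps multiply as matrices over the commutative ring $C[\dx^{\pm1}]$.

\begin{proposition}\label{prop:T}
Let $p$ and $(1+T)p$ be frames, where $T$ is a transvection of depth $\delta\ge1$. Then they are linked. If $\cM$ is not exceptional, $O(\delta)$ steps suffice, and all of them can be taken to be Laplace transformations unless $h=k=0$.
\end{proposition}

\begin{proof}
It is enough to link every frame $p$ to $(1+tT)p$ for almost all $t\in C$. Indeed, we can apply this at both given frames, because $1+tT=(1+(t-1)T)(1+T)$. Choose a basis as in~\eqref{eq:T}.

\emph{Case I: $n\ge3$.} Write $\delta=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and put $W=E_{23}(t\dx)E_{32}(t\dx)$. On the span of $e_2,e_3$ it has determinant $1$ and trace $2+t^2\dx^2$. Hence $W+W^{-1}-2$ sends $e_i$ to $t^2\dx^2e_i$ for $i=2,3$. Define integers $c_j$ by $(z+z^{-1}-2)^m=\sum_{|j|\le m}c_jz^j$, and put $U_j=E_{12}(c_jt\dx^\epsilon)$. The map $W^jU_jW^{-j}$ adds $c_jt\dx^\epsilon W^je_2$ to $e_1$ and fixes the other basis vectors. Therefore
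\begin{equation}\label{eq:word}
1+t^{2m+1}T=\prod_{|j|\le m}W^jU_jW^{-j}=W^{-m}U_{-m}WU_{-m+1}W\cdots WU_mW^{-m}.
\end{equation}
This is a word in $10m+1$ elementary matrices, each of depth at most one and equal to $1$ at $t=0$. By Lemma~\ref{lem:open}, for almost all $t$ every initial subword $w(t)$ takes $p$ to a frame. Consecutive frames are equal or differ by a Schlesinger transformation. Since $t\mapsto t^{2m+1}$ is onto, this gives the required chain.

Suppose now that $k\ne0$. A letter of depth one has the form $z\mapsto z+c(t)\theta(z)\dx v$. Here $v\in V=\sum Ce_i$, the functional $\theta$ is a $C$-combination of the coordinates, and $\theta(v)=0$. Write $v\equiv\ell u$ modulo $\La(-1)$, and let $V_0\subsetneq V$ be the subspace defined by $\ell k=0$. If $v\notin V_0$, the letter fixes a frame $p'=(\La^+_\ell,\Ga^-_\eta)$. For almost all $t$, its step can then be replaced by two Laplace transformations through the frame $w(t)p'$.

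Every letter of depth one is a product of at most four letters of this kind. If $V\cap\ker\theta\ne V_0$, write $v$ as a sum of at most two vectors of $(V\cap\ker\theta)\setminus V_0$. Otherwise, first write $\theta$ as a sum of two functionals that vanish at $v$ and are not proportional to $\theta$; this is possible since $n\ge3$. If $h\ne0$, exchange the roles of $v$ and $\theta$ and use $\La^-_\theta$. By Lemma~\ref{lem:index}(3), the condition $(h,k)\ne(0,0)$ does not depend on the frame.

\emph{Case II: $n=2$, and $\cM$ is not exceptional.} Let $\ell u\equiv e_2$ and let $\theta$ be the first coordinate, so that $\ell\theta=0$. The depth of $T$ is $\delta-1$ at both $\La^+_\ell=\sn{e_1,\dx e_2}$ and $\La^-_\theta=\La^+_\ell(-1)$. A Laplace transformation leads to the first lattice if $\ell k\ne0$, and to the second if $h\theta\ne0$. If $\ell k=0$ and $h\theta=0$, then by~\eqref{eq:hk}
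\begin{equation}\label{eq:blocked}
J=\ell(\dx+b)u,\qquad\rho(u)=\theta
\end{equation}
define an integral and a family, with $\rho(J)=\ell(\theta_x+b\theta)\in F$. After rescaling $\ell$ we have $\rho(J)\in\{0,1\}$, which is excluded.

So $\delta$ Laplace transformations lead from $p$ to a frame fixed by all $1+tT$. For almost all $t$, the image of this chain under $1+tT$ consists of frames. The two chains together link $p$ to $(1+tT)p$.

\emph{Case III}, that of an exceptional module, is treated in the Appendix.
\end{proof}

Call the exponents \emph{balanced} if any two $\lambda_i$ differ by at most one, and so do any two $\mu_j$.

\begin{theorem}\label{thm:balance}
There are frames linked to $p_1$ and $p$ for which $\phi$ has balanced exponents with the same sums $\nu_x,\nu_y$. If neither module is exceptional and the original exponents have absolute value at most $d$, then $O(d)$ steps suffice.
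\end{theorem}

\begin{proof}
We treat $X$; then $Y$ is treated in the same way. Take bases as in~\eqref{eq:smith}, and balanced integers $\lambda'_i$ with sum $\nu_x$. The map $e_i\mapsto\dx^{\lambda_i'-\lambda_i}e_i$ $(i\le r)$ has determinant one. A matrix $\operatorname{diag}(z,z^{-1})$ is a product of six elementary matrices with off-diagonal entries among $\pm1,\pm z^{\pm1}$. So our map is a product of at most $6r$ maps $E_{ij}(\pm\dx^l)$ with $i,j\le r$ and $l=O(d)$.

Multiply the argument of each factor by its own parameter. This gives a family $g(t)$ on $X$, with $g(0)=1$ and with our map as $g(\mathbf 1)$. The same word in the basis $(e'_i)$ gives a family $g_1(t)$ on $X_1$, and $\phi g_1(t)=g(t)\phi$. For every $t$, the exponents of $\phi$ relative to the pairs
\[
g_1(t)p_1\qquad\text{and}\qquad g(t)g(\mathbf 1)^{-1}p
\]
are therefore the $\lambda_i'$. The first pair is $p_1$ at $t=0$, and the second is $p$ at $t=\mathbf 1$.

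Pass from $0$ to $t$, and from $\mathbf 1$ to $t$, changing one coordinate at a time. By Lemma~\ref{lem:open}, for almost all $t$ all the pairs so obtained are frames. Consecutive ones differ by a conjugate of an elementary matrix, that is, by $1+T$ with $T$ a transvection of depth $O(d)$. Apply Proposition~\ref{prop:T}.
\end{proof}

\subsection{The case of a finite-dimensional kernel}

If the kernel has finite dimension $m$ over $C$, then $\operatorname{coker}\phi$ embeds in $K^m$ by Lemma~\ref{lem:closed}. Hence $r=s=n$.

\begin{theorem}\label{thm:finite}
Let $r=s=n$. After $p$ and $p_1$ are replaced by linked frames, $\phi$ is a composition of $\nu_x+\nu_y$ transformations of Wronskian type, and its kernel has dimension $\nu_x+\nu_y$. If neither module is exceptional and $\phi$ has order $d$, the replacement takes $O(d)$ steps.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:index}(1), we may regard $\cM_1$ as a submodule of $\cM$, and $\nu_x+\nu_y\ge0$. If $\nu_y<0$, then $k\ne0$ by Lemma~\ref{lem:index}(2). A Laplace transformation of $p$ then raises $\nu_y$ by one and lowers $\nu_x$ by one. After at most $nd$ such steps, or their mirrors, both sums are non-negative. Each step raises the largest exponent by at most one, and the sum of all exponents is non-negative. So all exponents are $O(d)$. By Theorem~\ref{thm:balance} we can make them all non-negative, which means $p\subset p_1$.

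If $\La\ne\La_1$, choose $\La^+_\ell\subset\La_1$. Each $\sigma_\alpha(\ell)$ is a nonzero element of $p_1(\alpha-1,-\alpha)$, so it is not in $\cM_1$. Lemma~\ref{lem:closed} gives $\psi\colon\cM\to K$ that vanishes on $\cM_1$ and at neither $\sigma_\alpha(\ell)$. By Lemma~\ref{lem:moves}(1), $\phi$ factors through $\ker\psi$ with the frame $(\La^+_\ell,\Ga)\subset p_1$. The mirror step applies if $\Ga\ne\Ga_1$. After $\nu_x$ steps of the first kind and $\nu_y$ of the second, taken in any order, we reach $(\cM_1,p_1)$. Each step adds one to the dimension of the kernel, since $K$ is injective and $\Hom_D(K,K)=C$.
\end{proof}

\subsection{The case of an infinite-dimensional kernel}

Now Wronskian factors must be removed from both ends. Put $\cI=\phi\cM_1$. We form $\sigma_\alpha(\ell)$ for $(\cM,p)$ and $\tau_\beta(\theta)$ for $(\cM_1,p_1)$. Call $\ell$ \emph{blocked} if one of the two $\sigma_\alpha(\ell)$ lies in $\cI$. Call $\theta$ \emph{blocked} if one of the two $\tau_\beta(\theta)$ descends through $\phi$ to a functional $\bar\tau_\beta(\theta)$ on $\phi(X_1\oplus Y_1)$.

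\begin{lemma}\label{lem:ends}
If $\ell$ is not blocked, a Wronskian factor can be split off so that $p$ is replaced by $(\La^+_\ell,\Ga)$. If $\theta$ is not blocked, a Wronskian factor can be split off so that $p_1$ is replaced by $((\La_1)^-_\theta,\Ga_1)$. The map $X_1\oplus Y_1\to X\oplus Y$ is unchanged in both cases.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:closed} and~\ref{lem:moves}(1).

For the second, let $\cM^\vee$ be the space of $K$-linear functionals on $X\oplus Y$ that vanish on $\cM$ and on some pair. It is a $D$-module under $(\partial\tau)(z)=\partial(\tau(z))-\tau(\partial z)$. Under the identification $(X\oplus Y)/\cM\cong p(-1,0)$, it is spanned by the functionals that extract one coefficient of a series. Hence $(X\oplus Y)/\cM$ is the full $K$-dual of $\cM^\vee$. The same holds for $\cM_1$.

Neither $\tau_\beta(\theta)$ lies in the submodule $\cM^\vee\circ\phi$ of $\cM_1^\vee$. By Lemma~\ref{lem:closed}, some homomorphism $\cM_1^\vee\to K$ vanishes on this submodule and at neither $\tau_\beta(\theta)$. It is evaluation at some $z\in X_1\oplus Y_1$. Its $D$-linearity says that $\dx z,\dy z\in\cM_1$, and its vanishing says that $\phi z\in\cM$. So $\phi$ extends to the $D$-module $\cM_1\oplus Kz$. By~\eqref{eq:st}, this module has the frame $((\La_1)^-_\theta,\Ga_1)$. Its quotient by $\cM_1$ is $K$, so the inclusion of $\cM_1$ is of Wronskian type by Lemma~\ref{lem:moves}(1).
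\end{proof}

\begin{lemma}\label{lem:lower}
Let the exponents be balanced, with $\lambda_1\ge2$.
\begin{enumerate}
\item If all $\mu_j\ge1$, splitting off a suitable Wronskian factor lowers $\lambda_1$ by one and keeps all other exponents.
\item If all $\mu_j\ge0$ and $s\le2r$, splitting off a suitable Wronskian factor lowers $\nu_x$ by one and keeps the $\mu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=\La\cap\phi X_1$, $A_1=\phi\La_1$, $B=\Ga\cap\phi Y_1$ and $B_1=\phi\Ga_1$. In the bases~\eqref{eq:smith}, let $\ell_iu\equiv e_i$, and let $\theta_i$ be the coordinates dual to $(e'_i)$.

Suppose that $\sigma_\alpha(\ell_1)\in\cI$ and that $\tau_\beta(\theta_1)$ descends. Put $j=\lambda_1+\beta-1$ and $z=\dx^{j-\alpha}\sigma_\alpha(\ell_1)\in\cI$. Then
\[
z_X\in\dx^je_1+A(j-1),\qquad z_Y\in B(-\alpha).
\]
The functional $\bar\tau_\beta(\theta_1)$ equals $1$ at $\dx^je_1$. It vanishes on $\cI$ and on $B_1(-\beta)$. It also vanishes on $A(j-1)$, because all $\lambda_i\ge\lambda_1-1$. So we have a contradiction whenever $B(-\alpha)\subset B_1(-\beta)$, that is, whenever all $\mu_i\ge\beta-\alpha$. In (1) this holds for all $\alpha,\beta$. Thus $\ell_1$ or $\theta_1$ is not blocked, and Lemma~\ref{lem:ends} proves (1).

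For (2), it suffices to find an unblocked element in $\sum_{i\le r}F\ell_i$ or in $\sum_{i\le r}F\theta_i$. Suppose there is none. A vector space is not a union of two proper subspaces, so one $\alpha$ serves for all these $\ell$, and one $\beta$ for all these $\theta$. By the preceding paragraph, $\alpha=0$ and $\beta=1$.

The functionals $\bar\tau_1(\theta_i)$ show that every $z\in\cI\cap(A_1\oplus B_1(-1))$ has $z_X\in A_1(-1)$. Then $\dx z$ lies in the same intersection, and iteration gives $z_X=0$. On the other hand, the $2r+1$ elements
\[
\sigma_0(\ell_i),\quad\dx\sigma_0(\ell_i)\quad(i\le r),\qquad\dx^2\sigma_0(\ell_1)
\]
lie in $\cI\cap(A_1\oplus B_1)$ and have $K$-independent $X$-components. Since $\dim B_1/B_1(-1)=s\le2r$, a nontrivial combination of them has its $Y$-component in $B_1(-1)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $s=n$, $r\le n-2$ and $k=h_1=0$. Then $\phi=\pi\phi'$, where $\phi'\colon\cM_1\to\cM$ has ranks $(r+1,n)$ and $\pi\colon\cM\to\cM$ has ranks $(n-1,n)$.
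\end{lemma}

\begin{proof}
The module $\cQ=\cM/\cI$ is $K[\dy]$-torsion, so it is a union of finite-dimensional $\dy$-stable subspaces. These have bases killed by $\dy$. Hence $\cQ=K\otimes_F\cQ^0$, where $\cQ^0=\ker\dy$ is a finitely generated $F[\dx]$-module of rank $n-r$. Dividing it by its torsion gives a surjection $\cM\to K[\dx]^{n-r}$ that kills $\cI$.

Since $k=0$, the elements $\sigma_1(\ell)$ are integrals, and $n$ of them form a basis of $X$. Their images form a matrix over $F[\dx]$ of rank $n-r\ge2$. We use the Jacobson normal form~\cite[\S8.1]{Cohn}: over a simple principal ideal domain, such as $F[\dx]$, a matrix of rank $j$ is equivalent to a diagonal matrix whose first $j-1$ diagonal entries are $1$. It gives an integral $J$ and a family $\rho$ with $\rho(J)=1$ and $\rho\phi=0$.

Since $h_1=0$, every $\theta$ defines a family of $\cM_1$ as in~\eqref{eq:blocked}, and these families separate the points of $X_1$. Choose one, $\rho_1$, that is nonzero on the kernel of $X_1\to X$. Then $\pi(z)=z-\rho(z)J$ and $\phi'(z)=\phi(z)+\rho_1(z)J$ have the required properties.
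\end{proof}

\begin{theorem}\label{thm:infinite}
Let $(r,s)\ne(n,n)$. After $p$ and $p_1$ are replaced by linked frames, $\phi$ is a composition of transformations of order at most one.
\end{theorem}

\begin{proof}
By symmetry assume $r<n$. We use descending induction on $r$.

If $r>0$, we can raise $\nu_x$ by one without changing $\nu_y$. Indeed, in the basis~\eqref{eq:smith}, the pair $E_{1n}(t\dx)p$ is a frame linked to $p$ for almost all $t$. For $t\ne0$ it meets $\phi X_1$ in $\sn{\dx^{-1}e_1,e_2,\dots,e_r}$. In the same way we can raise $\nu_y$ if $0<s<n$. If $s=n$, we can raise $\nu_y$ by a Laplace transformation of $p$ when $k\ne0$, and of $p_1$ when $h_1\ne0$. We thus arrive at one of two cases.

\emph{Case I: $\nu_y\ge s$.} Raise $\nu_x$ until $\nu_x\ge r$, and apply Theorem~\ref{thm:balance}. All exponents are now at least one. Lemma~\ref{lem:lower}(1) and its mirror keep them balanced and reduce them all to one.

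\emph{Case II: $s=n$, $\nu_y<n$ and $k=h_1=0$.} If $r\le n-2$ and $n\ge3$, use Lemma~\ref{lem:rank} and the induction hypothesis. Otherwise $r=0$ or $r=n-1$. By Lemma~\ref{lem:index}(2) we have $\nu_y\ge0$, so balancing makes all $\mu_j\in\{0,1\}$. If $r=0$, we are done. If $r=n-1\ge1$, then $s\le2r$, and we alternate Lemma~\ref{lem:lower}(2) with balancing until $\lambda_1\le1$.

The induction hypothesis and the repeated balancing are needed only when $n\ge3$. There all links consist of first-order steps.
\end{proof}

\subsection{The obstruction for exceptional operators}

An integral $J$ has $J_Y=0$, and a family $\rho$ extends to an $\cE$-linear map $X\to\cE$. Every frame satisfies
\begin{equation}\label{eq:nec}
J\notin\La,\qquad\rho(\La)\supset\cO .
\end{equation}
The first holds because $p(0,-1)$ is acyclic, and the second because $\rho(u)$ is a nonzero column of differential operators.

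\begin{theorem}\label{thm:no}
Let $n=2$, let $J$ be an integral of $L$, and let $\rho$ be a family with $R=\rho(u)$.
\begin{enumerate}
\item If $\rho(J)=0$, the shear $u\mapsto u+R\,\dx^mJ$ is not a composition of transformations of order at most $m$.
\item If $\rho(J)=1$, some invertible transformation of $L$ is not a composition of transformations of order at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
All factors of an invertible transformation have ranks $(n,n)$. They are injective by Lemma~\ref{lem:index}(1), and hence bijective. So a factorization into transformations of order at most $m$ gives a chain of frames of $\cM_L$ in which consecutive lattices satisfy $\La'\subset\La(m)$. By~\eqref{eq:nec}, each lattice contains a vector $v$ with $\rho(v)=1$.

(1) Here $\ker\rho=\cE J$ in $X$. For any choice of consecutive vectors, \eqref{eq:nec} gives $v'-v\in\cE J\cap\La(m)\subset\cO\dx^{m-1}J$. But the last vector can be chosen to be the first plus $\dx^mJ$, a contradiction.

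(2) Let $e$ span $\ker\rho$ in $X$, and write $v=J+Pe$. Since $J\notin\La$, also $Pe\notin\La$. Therefore
\begin{equation}\label{eq:w}
Qe\in\La\quad\Longrightarrow\quad\ord Q<\ord P .
\end{equation}
So $w(\La)=\ord P$ is well defined, and $\La'\subset\La(1)$ implies $w(\La')\le w(\La)$. It remains to find a frame with larger $w$.

Choose $f\in F$ such that $\psi=Rf$ has $(\dx+b)\psi\ne0$. By Lemma~\ref{lem:moves}(1), the submodule $\ker\psi$ has a frame $(\La^+_\ell,\Ga)$. Put $G=\dx-f_x/f$ and $\cM'=\cM_L\cap\ker\rho$. Then
\[
\cM_L=K[\dx]J\oplus\cM',\qquad\ker\psi=K[\dx]GJ\oplus\cM' .
\]
So there is an isomorphism $\gamma\colon\ker\psi\to\cM_L$ that fixes $\cM'$ and sends $GJ$ to $J$. The pair $(\gamma\La^+_\ell,\Ga)$ is a frame of $\cM_L$. It contains $\gamma v=G^{-1}J+Pe$ and some $J+P'e$, and hence $(G^{-1}P'-P)e$. By~\eqref{eq:w} for this frame, $\ord P<\ord P'$.
\end{proof}

Part (1), with $J=\dx u_2$, $R=(1,0)^t$ and $m=d-1$, proves the claim about~\eqref{eq:nagao}. Part (2) applies to the system
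\[
\dx\dy u_1=\dy u_2,\qquad\dx\dy u_2=u_1,
\]
with $J=u_2-\dx u_1$ and $R=(0,1)^t$. Its module is $D/D\dy\oplus D/D(\dx^2\dy-1)$. The second summand has no integrals or families in either direction, so this operator has no shears. Thus second-order factors are needed even when shears are allowed.

\subsection{The general statement}

\begin{theorem}\label{thm:main}
Consider a Darboux transformation $L\to L_1$ of operators~\eqref{eq:L} with $n\times n$ coefficients, of bi-degree $(d_1,d_2)$ and order $d\ge1$.
\begin{enumerate}
\item If neither operator is exceptional, and in particular whenever $n\ne2$, it is a composition of Darboux transformations of order at most one.
\item If, in addition, its kernel has finite dimension $m$, it is a composition of at most $c_nd$ Wronskian, Laplace and Schlesinger transformations, where $c_n$ depends only on $n$. Exactly $m$ of them are of Wronskian type. Schlesinger transformations are not needed unless $n\ge3$ and $L$ or $L_1$ is gauge equivalent to $\dx\dy$.
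\item If $n=1$, it is a composition of exactly $d_1+d_2$ Wronskian and Laplace transformations, $d_1$ in the direction $x$ and $d_2$ in the direction $y$. The order of the directions may be prescribed, and fewer such factors never suffice.
\item If $n=2$, it is always a composition of shears and transformations of order at most two. All invertible transformations of a $2\times2$ operator factor as in \textup{(1)} if and only if the operator is not exceptional.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) and the first claim of (4) follow from Theorems~\ref{thm:finite} and~\ref{thm:infinite}. Being exceptional depends only on the module, so Theorem~\ref{thm:no} completes (4). Part (2) follows from Theorem~\ref{thm:finite} and the last clause of Proposition~\ref{prop:T}.

Let $n=1$, so that no balancing is needed. Suppose $r=s=1$. If $\nu_x,\nu_y\ge0$, these numbers are $d_1,d_2$, and the proof of Theorem~\ref{thm:finite} gives Wronskian factors in any order of directions. If, say, $\nu_y<0$, the bi-degree is $(\nu_x,0)$. The same proof gives $-\nu_y$ Laplace factors and $\nu_x+\nu_y$ Wronskian factors, all in the direction $x$.

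Otherwise we may assume $(r,s)=(1,0)$, and the bi-degree is $(\lambda_1,0)$. Lemma~\ref{lem:lower}(1) removes $d_1-1$ Wronskian factors in the direction $x$. It leaves $M=f(\dx+g)$ with $(Mu)_Y=0$. By~\eqref{eq:micro}, the source of this factor has $b=g$ and $k=0$. So the factor is of Wronskian type, with any nonzero solution of $\psi_x+b\psi=0$.

Finally, bi-degrees are subadditive under composition by Lemma~\ref{lem:frame}. This proves minimality.
\end{proof}

Pairing factors of different directions in (3) shows that a scalar transformation of order $d$ is a composition of exactly $d$ first-order ones. For every $n$ at least $d$ are needed, so the growth in (2) is optimal. We have not determined the best $c_n$, nor bounded the number of factors when $n>1$ and the kernel is infinite-dimensional.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Let $I\subset D$ be a left ideal and $f\colon I\to K$ a homomorphism. The module $\cN=(D\oplus K)/\{(P,-f(P)):P\in I\}$ contains $K$ and an element $z$ with $Pz=f(P)$ for $P\in I$. Take its symmetric algebra over $K$ and identify $1\in K\subset\cN$ with the unit. The result is a differential domain containing $\cN$. Since $I$ is finitely generated, the equations $Pz=f(P)$ are therefore solvable in $K$. By Baer's criterion, $K$ is injective.

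If $f=0$ and $I\ne D$, we can also require $z\ne0$. Thus every nonzero cyclic module has a nonzero homomorphism to $K$. Injectivity now gives the second assertion for one element. It follows for two, because a group is not a union of two proper subgroups.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
It suffices to show that acyclicity of $g(t)q$ is an open condition. Choose pairs $q'\subset q''$ such that all $g(t)q$, and some fixed acyclic pair, lie between them. Then $\cM\cap q'=0$ and $\cM+q''=X\oplus Y$. So $g(t)q$ is acyclic exactly when $g(t)q/q'$ is complementary to the image of $\cM\cap q''$ in the finite-dimensional space $q''/q'$. The subspace $g(t)q/q'$ has constant dimension, and it is spanned by finitely many vectors depending polynomially on $t$. The condition is thus the non-vanishing of at least one of finitely many determinants. These are polynomials over $K$, and their common zeros in $C^j$ form a Zariski closed set.
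\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}, Case III]
We use the tree of lattices~\cite[Ch.~II, \S1]{Serre}. Its vertices are the classes $\{\La(j):j\in\mathbb Z\}$, its edges come from inclusions of index one, and its ends are the lines of $X$ spanned by horizontal vectors. The following facts can be read off from~\eqref{eq:T}. The depth of a transvection $S$ with image $\omega$ drops by one along the edge towards $\omega$, and grows by one along every other edge. Its level sets are the \emph{horospheres} of $\omega$. The group of all $1+S$ with $\operatorname{im}S\subset\omega\subset\ker S$ is transitive on each of them. A vertex where $S$ has depth $j\ge0$ is moved by $1+S$ a distance $2j$.

We use induction on $\delta$, the case $\delta=1$ being Lemma~\ref{lem:moves}(3). As before, we must link $p$ to $gp$ for almost all $g=1+tT$. Call a frame $p'$ a \emph{descent} if $T$ has depth less than $\delta$ at $p'$, and either $p(-2,-2)\subset p'\subset p(2,2)$, or $p'=(1+S)p$ for a transvection $S$ of depth less than $\delta$. If a descent exists, then $p,p',gp',gp$ are frames for almost all $t$. Consecutive ones are linked, by definition or by induction, and we are done.

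Let $v_0,v_1,\dots$ be the ray from $\La$ to the end $\operatorname{im}T$.

\emph{Step 1. If there is no descent, then there are an integral $J_0$, a family $\rho_0$ with $\rho_0(J_0)=0$, and $j\in\{1,2\}$, such that $v_j$ lies on the ray from $v_0$ to $\cE J_0$ and the map $z\mapsto\rho_0(z)J_0$ has depth at most zero at $v_j$.}

No Laplace transformation leads to $v_1$, so we have $J$ and $\rho$ as in~\eqref{eq:blocked}. They satisfy $\La^+_\ell=\La+\cO J$ and $\rho(\La)=\rho(\La_\ell^+)=\cO$. If $\rho(J)=0$, take $J_0=J$, $\rho_0=\rho$ and $j=1$.

Let $\rho(J)=1$. Choose a horizontal $e\in\ker\rho$ with $J+e\in\La$. Then $\La=\sn{J+e,\dx^{-1}e}$ and $\La^+_\ell=\sn{J,e}$. Consider two conditions on a lattice $\La'$:
\[
\text{(a)}\quad\La'\cap\cE J=\cO\dx^{-1}J,\qquad\qquad\text{(b)}\quad\rho(\La')=\cO .
\]
Note that $\cE=K[\dx]\oplus\cO\dx^{-1}$. Under (a), acyclicity of $(\La',\Ga'(-1))$ can therefore be tested modulo $\cE J$. Under (b), acyclicity of $(\La'(-1),\Ga')$ can be tested in $\ker\rho\oplus Y$. A lattice of rank one is determined by its index. So each test depends only on $\Ga'$ and $[\La':\La]$.

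Let $\La'$ satisfy both conditions. If its index is $0$, then $(\La',\Ga)$ is a frame. If its index is $1$ and $k\ne0$, choose $\ell',\eta$ with $\ell\eta\ne0$ and $\ell'k\eta\ne0$. The lattice $\La^+_{\ell'}$ satisfies (a), and $\La^+_\ell$ satisfies (b). By Lemma~\ref{lem:moves}(2), $(\La',\Ga^-_\eta)$ is a frame. If its index is $-1$ and $h\ne0$, choose $\theta'$ with $h\theta'\ne0$. Now $\La^-_\theta$ satisfies (a), and $\La^-_{\theta'}$ satisfies (b). The mirror of Lemma~\ref{lem:moves}(2) gives a frame $(\La',\Ga^+)$, where $\Ga^+\supset\Ga$ has index one.

For nonzero $P\in F((\dx^{-1}))$, the lattice $\La_P=\sn{J+Pe,\dx^{-1}Pe}$ satisfies (a) and (b), and has index $\ord P$. The vertex $v_2$ is represented by some $\La_f$ with $0\ne f\in F$, or by $\sn{J,\dx e}$, or by $\sn{J,\dx^{-1}e}$. In the first case $\La_f$ gives a descent.

In the second case $\La_{\dx}$ is adjacent to $v_2$, so it gives a descent unless $k=0$. If $k=0$, there is an integral $J'\in\La(1)$ independent of $J$ over $\cE$. Then $J_0=J'-\rho(J')J$ lies in $\cO\dx e$, and we take $\rho_0=\rho$ and $j=2$.

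In the third case $\La_{\dx^{-1}}$ gives a descent unless $h=0$. If $h=0$, a column $\theta'$ independent of $\theta$ defines a family $\rho'$ with $\rho'(\La)=\cO$. Then $\rho_0(z)=\rho'(z-\rho(z)J)$ is a family with $\rho_0(\dx^{-1}e)\in\cO$, and we take $J_0=J$ and $j=2$.

\emph{Step 2.} Suppose we have $J_0,\rho_0,j$ as in Step~1. Every transvection $S$ with image $\omega=\cE J_0$ has the form $z\mapsto\rho_0(z)PJ_0$ with $P\in F((\dx^{-1}))$. Splitting $P$ into its differential part and its part of negative order gives $1+S=(1+S_+)(1+S_-)$. Here $1+S_+$ is a shear or the identity, so it preserves the set of frames. The depth of $S_-$ at $\La$ is at most $j-1\le1$. Let $m\ge j$ be the number of edges, possibly infinite, common to the rays from $v_0$ to $\omega$ and to $\operatorname{im}T$.

If $m<\delta$, note that $v_{2m}$ and $v_0$ lie on one horosphere of $\omega$. So $v_{2m}=(1+S)v_0$ with $S$ of depth $m$. The vertex of the frame $(1+S_+)p$ is within distance $2j-2<2m$ of $v_{2m}$, where $T$ has depth $\delta-2m$. Since $S_+$ has depth at most $m$, this frame is a descent.

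If $m\ge\delta$, the map $g=1+tT$ fixes $v_\delta$, and $gv_{\delta-1}$ depends injectively on $t$. For almost all $t$, the path from $v_\delta$ to $gv_0$ therefore leads away from $\omega$, and $gv_0$ lies on the same horosphere of $\omega$ as $v_0$. As $[g\La:\La]=0$, we get $gp=(1+S_+)(1+S_-)p$ for some $S$. When $gp$ is a frame, so is $(1+S_-)p$. Thus $p$ is linked to $gp$ by at most one Schlesinger transformation and one shear.
\end{proof}

\end{document}
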